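\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ques}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{The sharp gap between vector balancing and lattice covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetric convex body $V\subset\R^n$, the vector balancing constant $\beta(B_2^n,V)$ dominates the maximal covering radius $\alpha(B_2^n,V)$ of Banaszczyk and Szarek. Szusterman asked whether the two are equivalent. We prove that their largest possible ratio has order exactly $\log n$. The upper bound is a converse to Banaszczyk's theorem: both constants agree with the mean norm of a Gaussian vector, up to the $K$-convexity constant. We also construct two bodies with bounded balancing constants whose intersection has an arbitrarily large one. These bodies show that the total variation criterion behind the recent proof of the Koml\'os conjecture is not a necessary condition for vector balancing.
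\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\R^n$ be a convex body with the origin in its interior, and let $\|\cdot\|_V$ be its gauge. We write $|\cdot|$ for the Euclidean norm and $B_2^n$ for its unit ball. The vector balancing constant of $V$ is
$$\beta(V)=\beta(B_2^n,V)=\max_{u_1,\dots,u_n\in B_2^n}\ \min_{\sigma\in\{\pm1\}^n}\Big\|\sum_{i=1}^n\sigma_iu_i\Big\|_V .$$
For a lattice $L$, let $\mu(L,V)$ be the least $r$ with $L+rV=\R^n$. Banaszczyk and Szarek \cite{BS97} studied the maximal covering radius
$$\alpha(V)=\alpha(B_2^n,V)=\sup\{\mu(L,V): L\cap B_2^n\text{ spans }\R^n\}.$$
A standard rounding argument gives $\alpha(V)\le\beta(V)$; see \cite{Ban93,LSV}. For ellipsoids, Banaszczyk's exact formulas give $\beta=2\alpha$; see \cite{Ban90,BS97}.

Two general upper bounds are known. Let $\gamma_n$ be the standard Gaussian measure, let $G$ denote a standard Gaussian vector, and put $\ell(V)=\E\|G\|_V$. Banaszczyk \cite{Ban98} proved that if $\gamma_n(V)\ge\frac12$, then every finite family in $B_2^n$ has a signed sum in $5V$. By Markov's inequality,
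\begin{equation}\label{eq:ban}
\alpha(V)\le\beta(V)\le10\,\ell(V).
\end{equation}
The bound on $\alpha$ was found first \cite{BS97}. It was extended to bodies of small measure by Szusterman \cite{Szu}, and to a larger class of lattices by Letwin, Reis and Rothvoss \cite{LRR}.

The second bound is recent. For a probability density $f$, let $\|\partial_uf\|$ be the total variation of its distributional derivative in the direction $u$. Put
$$\tau(V)=\inf\Big\{\sup_{|u|=1}\|\partial_uf\| : f\text{ is a probability density vanishing outside }V\Big\}.$$
Guo, Fang and Lu \cite{GFL} proved that $\beta(V)\le3\tau(V)$ when $V=-V$; see also \cite{KL}. Since $\tau$ is bounded on cubes, this settled the Koml\'os conjecture. One always has $\tau(V)\le6\ell(V)$ for symmetric $V$ (see \S\ref{sec:tau}).

Much less is known in the other direction. The work of Dadush, Nikolov, Talwar and Tomczak-Jaegermann \cite{DNTT}, which treats all pairs of norms, gives $\ell(V)\le C(\log n)^{5/2}\beta(V)$ for symmetric $V$. The following question is the last one in \cite{Szu}.

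\begin{ques}\label{q}
Is there $c_n>0$ such that $\alpha(V)\ge c_n\beta(V)$ for every symmetric convex body $V\subset\R^n$? Can $c_n$ be taken independent of $n$?
\end{ques}

Our first two theorems show that the best $c_n$ has order $1/\log n$. Throughout, $c$ and $C$ are positive absolute constants. Let $K(V)$ be the $K$-convexity constant of $(\R^n,\|\cdot\|_V)$, whose definition is recalled in \S\ref{sec:upper}. Pisier proved that $K(V)\le C\log(1+n)$.

\begin{thm}\label{thm:upper}
For every symmetric convex body $V\subset\R^n$, there is a lattice $L$ generated by an orthonormal basis such that $\ell(V)\le28K(V)\,\mu(L,V)$. In particular,
$$\alpha(V)\le\beta(V)\le10\,\ell(V)\le280\,K(V)\,\alpha(V)\le C\log(1+n)\,\alpha(V).$$
\end{thm}

\begin{thm}\label{thm:lower}
For every $n\ge2$, there is a symmetric convex body $V\subset\R^n$ with
$$\beta(V)\ge c\log n\cdot\alpha(V).$$
\end{thm}

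Theorem \ref{thm:upper} determines $\alpha$ and $\beta$ up to constants depending only on $p$ for all subspaces of $L_p$ and of the Schatten class $S_p$, $1<p<\infty$, in every position. A single volume estimate, as used in \cite{Ban93,DNTT}, cannot do this: it already loses a factor $\sqrt{\log n}$ for the ellipsoid with semiaxes $\sqrt1,\dots,\sqrt n$. The $K$-convex spaces turn out to be exactly those in which Question \ref{q} has a dimension-free answer.

\begin{cor}\label{cor:K}
An infinite-dimensional Banach space is $K$-convex if and only if $\beta(V)/\alpha(V)$ is bounded as $V$ ranges over the isomorphic linear images of the unit balls of its finite-dimensional subspaces.
\end{cor}

Thus $\beta$ is not equivalent to $\alpha$, and the cube shows that it is not equivalent to $\ell$. The remaining natural candidate is $\tau$, which is of the right order for the cube and, by Theorem \ref{thm:upper}, for all $K$-convex norms. Our third theorem rules it out.

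\begin{thm}\label{thm:inter}
For every integer $m\ge2$, there are $n\le\exp(e^{Cm})$ and symmetric convex bodies $V^+,V^-\subset\R^n$ such that
$$\beta(V^\pm)\le40,\qquad \beta(V^+\cap V^-)\ge m,\qquad \tau(V^\pm)\ge m/2 .$$
\end{thm}

So $\tau/\beta$ can be as large as $c\log\log n$. Moreover, no functional that is subadditive under intersections can be equivalent to $\beta$. For a fixed set system, the failure of subadditivity of hereditary discrepancy is classical; see \cite{KMV}. In Theorem \ref{thm:inter}, each of the two bodies balances \emph{every} family of unit vectors.

We prove Theorem \ref{thm:upper} in \S\ref{sec:upper}, where we also show that it fails by a power of $n$ without symmetry. In \S\ref{sec:lower} we prove Corollary \ref{cor:K} and reduce Theorem \ref{thm:lower} to Proposition \ref{prop:sine}, which is proved in \S\ref{sec:sine}. Similarly, \S\ref{sec:inter} reduces Theorem \ref{thm:inter} to Proposition \ref{prop:robust}, which is proved in \S\ref{sec:robust}. We end with remarks and open questions in \S\ref{sec:remarks}.

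\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

For a normed space $X$ and $f\in L_2(\gamma_k;X)$, put
$$Rf(x)=\sum_{i\le k}x_i\,\E[G_if(G)].$$
The $K$-convexity constant $K(X)$ is the supremum over $k$ of the norm of $R$ on $L_2(\gamma_k;X)$, and $X$ is $K$-convex if it is finite. We use three facts from \cite{Pis82,Pis89}. First, $K(X^*)=K(X)$. Second, $K(X)\le C\log(1+\dim X)$. Third, a Banach space that is not $K$-convex contains $2$-isomorphic copies of $\ell_1^n$ for all $n$.

The next lemma is a two-valued form of Knothe's triangular coupling.

\begin{lem}\label{lem:median}
Let $Y=(Y_1,\dots,Y_n)$ be a bounded random vector with a density. Let $M_i$ be a conditional median of $Y_i$ given $Y_1,\dots,Y_{i-1}$, and let $\sigma_i=\sgn(Y_i-M_i)$. Then $\sigma_i$ is a uniform sign independent of $(Y_1,\dots,Y_{i-1})$. In particular the $\sigma_i$ are independent, and $\E\,\sigma_iY_i=\E|Y_i-M_i|$.
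\end{lem}

\begin{proof}
The conditional law of $Y_i$ has no atoms, which gives the first claim. Both $M_i$ and the earlier signs are functions of $Y_1,\dots,Y_{i-1}$. So the signs are independent and $\E\,\sigma_iM_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We begin by linearizing the norming functional, as in the theory of the $\ell$-position \cite{FT,Pis89}. Let $f$ be the gradient of $\|\cdot\|_V$. It exists almost everywhere, takes values in the polar body $V^\circ$, and satisfies $\ip{f(x)}{x}=\|x\|_V$. Put $A=\E[f(G)G^T]$, so that $\tr A=\ell(V)$. The matrix $A$ is the Hessian at $0$ of the smooth convex function $y\mapsto\E\|y+G\|_V$. Hence it is symmetric and positive semidefinite.

Work in an orthonormal eigenbasis of $A$, with eigenvalues $a_1\ge\dots\ge a_n\ge0$. Since $Rf(x)=Ax$, Jensen's inequality gives, for a uniform sign vector $\sigma$,
\begin{equation}\label{eq:dual}
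\E\|A\sigma\|_{V^\circ}\le\sqrt{\pi/2}\;\E\|AG\|_{V^\circ}\le\sqrt{\pi/2}\;K(V).
\end{equation}

Let $L=\Z^n$ in this basis, and let $r=\mu(L,V)$. Then $rV$ contains a measurable fundamental domain of $L$. Let $Y$ be uniform on this domain, and take $M_i,\sigma_i$ from Lemma \ref{lem:median}.

For each $k$, the vector $(Y_1,\dots,Y_k)$ is uniform modulo $\Z^k$, so its density is at most $1$. Subtracting the medians is a triangular map that preserves Lebesgue measure. Hence $(Y_i-M_i)_{i\le k}$ also has density at most $1$. The $\ell_1^k$-ball of radius $k/(4e)$ has volume $(k/2e)^k/k!\le\frac12$. Therefore
$$\sum_{i\le k}\E|Y_i-M_i|\ge\frac{k}{8e}\qquad(1\le k\le n).$$
Multiply by $a_k-a_{k+1}\ge0$, where $a_{n+1}=0$, and sum over $k$. Using \eqref{eq:dual}, we get
$$\frac{\ell(V)}{8e}\le\sum_ia_i\,\E|Y_i-M_i|=\E\ip{Y}{A\sigma}\le r\sqrt{\pi/2}\;K(V).$$
As $8e\sqrt{\pi/2}<28$, this is the first assertion. The second follows from \eqref{eq:ban}.
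\end{proof}

For the Euclidean norm, lower bounds on the covering radius that add up the contributions of a chain of quotients were used by Dadush \cite{Dad}.

\subsection{Symmetry is needed}

The cones in \cite{Szu} show that $\beta/\alpha$ is unbounded for non-symmetric bodies, but that obstruction disappears after a translation. The following one does not.

Identify $\R^n$ with the pairs $(y,S)$, where $y\in\R^k$ and $S$ is a symmetric $k\times k$ matrix. For $\eps>0$, consider the convex body
$$V=\{(y,S): yy^T\preceq\eps S,\ \tr(\eps S)\le1\}.$$
The body $V-V$ contains $(2y,0)$ for $|y|\le1$, and $(0,S)$ for every $S$ of trace norm at most $1/\eps$. So $\ell(V-V)\le\sqrt k$ for small $\eps$. Reis and Rothvoss \cite{RR} proved that $\mu(L,V)\le C(\log n)^3\mu(L,V-V)$ for all $L$ and $V$. With \eqref{eq:ban}, this gives $\alpha(V)\le C\sqrt k(\log n)^3$.

Now let $x=(y_0,S_0)$ be an interior point of $V$, and let $t=\beta(V-x)$. Balance an orthonormal eigenbasis of $S_0$. We obtain a sign vector $\sigma$, in that basis, such that $y_0$ and $y_0+\sigma/t$ both lie in the ellipsoid $\{y:y^T(\eps S_0)^{-1}y\le1\}$. Hence $\tr\big((\eps S_0)^{-1}\big)\le4t^2$. Since $\tr(\eps S_0)\le1$, the Cauchy--Schwarz inequality gives $t\ge k/2$. Thus
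$$\inf_x\beta(V-x)\ge\frac{c\,n^{1/4}}{(\log n)^3}\,\alpha(V).$$

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The vectors to be balanced may be chosen inside a subspace, whereas a lattice must have full rank. We will stretch a body until every admissible lattice is extremely fine along some subspace of small codimension. Only a low-dimensional quotient then matters for covering.

For a normed space $X$ and a linear map $J:\ell_2^k\to X$, define
$$\rho(J)=\sup\{\E\|JG\|_{X/F}:F\subset X\text{ a subspace},\ \codim F\le k\}.$$

\begin{lem}\label{lem:stretch}
Let $\dim X=n>k$, and let $J:\ell_2^k\to X$ be injective with $\|J\|\le1$. Then the unit ball of $X$ has an isomorphic linear image $V\subset\R^n$ with
$$\beta(V)\ge\min_{\sigma\in\{\pm1\}^k}\|J\sigma\|,\qquad\alpha(V)\le11\rho(J).$$
\end{lem}

\begin{proof}
Choose $J':\ell_2^{n-k}\to X$ of norm at most $1$ such that $J\oplus J'$ is invertible. Define $V$ by $\|(y,z)\|_V=\|Jy+\eps J'z\|$. For every $\eps>0$, the vectors $e_1,\dots,e_k,0,\dots,0$ give the bound on $\beta$.

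Fix $\delta>0$. By the pigeonhole principle, there is an integer $Q$ such that any $k+1$ vectors in $B_2^k$ have a nontrivial integer combination of length at most $\delta$, with coefficients bounded by $Q$. Indeed, the $(Q+1)^{k+1}$ combinations with coefficients in $\{0,\dots,Q\}$ lie in a ball that is covered by $O_{k,\delta}(Q^k)$ sets of diameter $\delta$. Take $\eps\le\delta/((k+1)Q)$.

Let $L$ be a lattice containing linearly independent vectors $u_1,\dots,u_n\in B_2^n$, and let $F$ be the span of $L\cap2\delta V$. If $\codim F>k$, then $k+1$ of the $u_i$ are independent modulo $F$. Apply the choice of $Q$ to their $\R^k$-components. This gives a vector in $L\setminus F$ of $V$-norm at most $\delta+\eps(k+1)Q\le2\delta$, a contradiction. So $\codim F\le k$.

Rounding coordinates in a basis of $F$ taken from $L\cap2\delta V$ shows that $F\subset L+n\delta V$. Therefore the bodies $W_t=V+(F\cap tB_2^n)$ satisfy
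$$\mu(L,V)\le\mu(L,W_t)+n\delta\le10\,\ell(W_t)+n\delta$$
by \eqref{eq:ban}. As $t\to\infty$, the gauge of $W_t$ decreases to the quotient norm modulo $F$. Hence $\lim\ell(W_t)\le\rho(J)+\eps\sqrt n$. We conclude that $\alpha(V)\le10\rho(J)+10\delta\sqrt n+n\delta$. Since $\rho(J)>0$, it remains to choose $\delta$ small.
\end{proof}

\begin{prop}\label{prop:sine}
For all large $n$, there are an $n$-dimensional normed space $X$, an integer $k<n$, and an injective map $J:\ell_2^k\to X$ with $\|J\|\le1$, such that $\|J\sigma\|=\sqrt k$ for every sign vector $\sigma$ and $\rho(J)\le20\sqrt k/\log n$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lower} assuming Proposition \ref{prop:sine}]
For large $n$, Lemma \ref{lem:stretch} gives a body with $\beta(V)/\alpha(V)\ge(\log n)/220$. For bounded $n$, use $\beta\ge\alpha$ and decrease $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
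The $K$-convexity constant does not increase on passing to a subspace, so one direction follows from Theorem \ref{thm:upper}. For the other, it suffices to show that $\beta/\alpha$ is unbounded on linear images of cross-polytopes.

Let $X=L_1(\{\pm1\}^k)$, with the uniform probability measure, and let $Jy=\ip{y}{\cdot}$. Khintchine's inequality gives $\|J\sigma\|\ge c\sqrt k$. For $g\in\R^k$, let $f(g)\in X$ be $2^k$ times the indicator of the point $(\sgn g_i)_{i\le k}$. Then $\|f(g)\|=1$ and $Rf=\sqrt{2/\pi}\,J$. Pisier's inequality in the quotients $X/F$ of dimension at most $k$ gives $\rho(J)\le C\log(1+k)$. Now apply Lemma \ref{lem:stretch} and let $k\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:sine}}\label{sec:sine}

The construction adapts Bourgain's example \cite{Bou} of a space with $K$-convexity constant of order $\log n$. That example also uses a bounded oscillating function with a large linear part, followed by a random reduction of dimension. The additional point here is that the nonlinear part can be made negligible in all quotients of dimension $k$ at once.

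Let $d=\lfloor\frac13\log n\rfloor$ and $k=d^6$. Let $T=\{\pm k^{-1/2}\}^k$, and let $\Omega$ be a $\frac1k$-net of the sphere $S^{k-1}$ with at most $(3k)^k$ points. Define $J:\ell_2^k\to\ell_\infty(T)$ by $Jy(t)=\ip yt$. This map is injective, $\|J\|\le1$, and $\|J\sigma\|=\sqrt k$ for sign vectors.

For unit vectors $x,t$, the Taylor series of the sine gives
$$\sin(d\ip xt)-d\ip xt=\sum_{i\ge1}\frac{(-1)^id^{2i+1}}{(2i+1)!}\ip{x^{\otimes(2i+1)}}{t^{\otimes(2i+1)}}.$$
The right side is the inner product of two vectors of squared length at most $e^d$ in a Hilbert space, one depending only on $x$ and the other only on $t$. By the Johnson--Lindenstrauss lemma \cite{JL}, any $N$ vectors can be mapped to dimension $C\eta^{-2}\log N$ so that each inner product $\ip ab$ changes by at most $\eta|a||b|$. Apply this with $\eta=e^{-d}/k$. We obtain maps $\phi:\Omega\to\R^M$ and $\psi:T\to\R^M$, with $M\le Ck^3e^{2d}\log k$, such that the functions $z_x(t)=\ip{\phi(x)}{\psi(t)}$ satisfy
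\begin{equation}\label{eq:kernel}
\big|z_x(t)+d\ip xt-\sin(d\ip xt)\big|\le1/k\qquad(x\in\Omega,\ t\in T).
\end{equation}
The functions $z_x$ span a space of dimension at most $M$. For large $n$ we have $k+M\le n\le2^k$. So we may choose an $n$-dimensional subspace $X\subset\ell_\infty(T)$ containing the range of $J$ and all the $z_x$. By \eqref{eq:kernel},
\begin{equation}\label{eq:two}
\|dJx+z_x\|\le2,\qquad|z_x(t)|\le\tfrac16d^3|\ip xt|^3+1/k .
\end{equation}

Let $\theta$ be uniform on $S^{k-1}$, and let $x\in\Omega$ be a nearest point to $\theta$. For fixed $t\in T$ we have $\E\ip\theta t^4\le3/k^2$, and hence $(\E|\ip xt|^3)^{1/3}\le2/\sqrt k$. Since $d^3=\sqrt k$, the second estimate in \eqref{eq:two} gives $\E|z_x(t)|\le3/k$. By the Hahn--Banach theorem, every functional of norm one on $X$ is an absolutely convex combination of point evaluations. So
$$\E|\xi(z_x)|\le3/k\qquad\text{whenever }\|\xi\|_{X^*}\le1.$$

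Now let $F\subset X$ have codimension at most $k$. An Auerbach basis of $X/F$ provides at most $k$ functionals $\xi_i\in X^*$ of norm one with $\|v\|_{X/F}\le\sum_i|\xi_i(v)|$ for all $v\in X$. Hence $\E\|z_x\|_{X/F}\le3$. The first estimate in \eqref{eq:two} then gives $\E\|Jx\|_{X/F}\le5/d$, and so $\E\|J\theta\|_{X/F}\le6/d$. Finally,
$$\E\|JG\|_{X/F}=\E|G|\cdot\E\|J\theta\|_{X/F}\le\frac{6\sqrt k}{d}\le\frac{20\sqrt k}{\log n}$$
for large $n$. \qed

\section{Proof of Theorem \ref{thm:inter}}\label{sec:inter}

The norm will be a sum of $m$ terms, attached to spaces of rapidly increasing dimension. Each term is of order one for a smooth random vector. When choosing signs, however, we can reserve a few vectors in the highest space that is substantially occupied. After the other vectors have been signed, the reserved ones are used to cancel all the lower terms.

This cancellation must be possible whichever vectors are given. The next proposition provides it. Call a sequence of vectors \emph{$\eps$-independent} if each term is at distance at least $\eps$ from the span of the preceding terms.

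\begin{prop}\label{prop:robust}
Let $0<\eps<1$, let $s\ge C\eps^{-4}$ be an integer, and put $w=s^{15}$. Let $D$ be the absolutely convex hull of at most $2^{s+1}$ vectors in the unit ball of a Euclidean space $H$. There is a linear map $\Pi:H\to\R^{s^{20}}$, with $|\Pi\xi|\le s^{-3}$ on $D$, that has the following property.

Let $b_1,\dots,b_w\in\R^{s^{20}}$ be any $\eps$-independent vectors of length at most $s^2$, and put
$$Z=\Big\{z=\sum_lc_lb_l:\ |c_l|\le1,\ |z|\le2s^{19/2}\Big\}.$$
Then there is a subspace $F\subset H$ of dimension at most $s^{21}$ such that
$$\max_{z\in Z}\ip z{\Pi\xi}\ge s\qquad\text{for all }\xi\in D\text{ with }\dist(\xi,F)\ge\eps.$$
\end{prop}

We assume Proposition \ref{prop:robust} for the rest of this section.

\subsection{The two bodies}

Let $q=20^m$ and $a=m^2q^2$, and consider the odd polynomial
$$h(u)=u\big(1-(1-u^2)^a\big)^q=\sum_{i\ge q}h_iu^i.$$
On $[-1,1]$ we have
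\begin{equation}\label{eq:h}
|h(u)-u|\le q|u|(1-u^2)^a\le q/\sqrt{2a}\le1/m .
\end{equation}
Put $\Lambda=\sum|h_i|$, so that $q\le\Lambda\le2^{aq}$. Set
$$\eps=\frac1{32m^2\Lambda},\qquad N=\lceil C_0\eps^{-8}\rceil,\qquad n_1=N,\qquad n_j=n_{j-1}^{20},$$
where $C_0$ is a large absolute constant. The estimates below use without further comment that $N$ is large and that $m,q,\Lambda\le\eps^{-1}\le N^{1/8}$. Let $E_j=\R^{n_j}$ and $\R^n=E_1\oplus\dots\oplus E_m$. Then $n\le\exp(e^{Cm})$. We write $x_j$ for the $E_j$-component of $x\in\R^n$.

For $y,t$ in the unit ball of $E_k$, define
$$\Phi_k(y)=\bigoplus_i\sgn(h_i)\sqrt{\Lambda|h_i|}\;y^{\otimes i},\qquad\Psi_k(t)=\bigoplus_i\sqrt{|h_i|/\Lambda}\;t^{\otimes i}.$$
Both vectors lie in a finite-dimensional Euclidean space $H_k$. The map $\Psi_k$ is odd, $|\Psi_k(t)|\le1$, and
\begin{equation}\label{eq:features}
\ip{\Phi_k(y)}{\Psi_k(t)}=h(\ip yt),\qquad|\ip{\Phi_k(y)}{\Phi_k(y')}|\le\Lambda^2|\ip y{y'}|^q .
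\end{equation}

Let $T_k=\{\pm n_k^{-1/2}\}^{n_k}$. For $j\ge2$, let $D_j$ be the absolutely convex hull of $\bigcup_{k<j}\Psi_k(T_k)$ in the orthogonal sum $H_1\oplus\dots\oplus H_{j-1}$. Let $\Pi_j$ be the map into $E_j$ that Proposition \ref{prop:robust} gives for $D=D_j$ and $s=n_{j-1}$. Define
$$p_k^\pm(x)=\max_{t\in T_k}\Big|\frac{\ip{x_k}t}{\sqrt{n_k}}\pm\sum_{j>k}\ip{x_j}{\Pi_j\Psi_k(t)}\Big|,\qquad\|x\|_\pm=\sum_{k=1}^mp_k^\pm(x).$$
These are norms: if all $p_k^\pm(x)$ vanish, then $x_m,x_{m-1},\dots,x_1$ vanish in turn. Let $V^\pm$ be their unit balls.

\subsection{The lower bounds}

If $x\in\{\pm1\}^n$, the choice $t=x_k/\sqrt{n_k}$ shows that $p_k^+(x)+p_k^-(x)\ge2$ for every $k$. Hence $\max(\|x\|_+,\|x\|_-)\ge m$. Balancing the coordinate basis gives $\beta(V^+\cap V^-)\ge m$.

Next, let $Y$ have a density $f$ that vanishes outside $V^\pm$, with $\|\partial_uf\|\le\kappa$ for all unit vectors $u$. On almost every line parallel to a coordinate axis, the essential supremum of $f$ is at most half its variation along that line. So if $Y'$ is one coordinate of $Y$ and $M$ is a function of the others, then $\PP(|Y'-M|\le r)\le\kappa r$ for all $r>0$. Consequently $\E|Y'-M|\ge1/(2\kappa)$.

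Fix $k$. Apply Lemma \ref{lem:median}, listing first the coordinates of $E_{k+1},\dots,E_m$ and then those of $E_k$. The signs attached to $E_k$, divided by $\sqrt{n_k}$, form a uniform point $t\in T_k$ that is independent of $(Y_j)_{j>k}$. Since $\Psi_k$ is odd, $\E\ip{Y_j}{\Pi_j\Psi_k(t)}=0$ for $j>k$. Therefore
$$\E p_k^\pm(Y)\ge\frac{\E\ip{Y_k}t}{\sqrt{n_k}}\ge\frac1{2\kappa}.$$
Summing over $k$ gives $1\ge m/(2\kappa)$. Thus $\tau(V^\pm)\ge m/2$.

\subsection{Choosing the signs}

The maps $-\Pi_j$ also satisfy Proposition \ref{prop:robust}. So it suffices to treat $V^+$, and we drop the sign from the notation.

For $v\in E_j$, put $[v]_j=\max_{\xi\in D_j}|\ip v{\Pi_j\xi}|$, with $[v]_1=0$. For $j\ge2$, and for a standard Gaussian vector $G$ in any subspace of $E_j$, we have
\begin{equation}\label{eq:basic}
\|v\|\le\frac{|v|}{\sqrt{n_j}}+m[v]_j,\qquad[v]_j\le n_{j-1}^{-3}|v|,\qquad\E[G]_j\le2n_{j-1}^{-5/2}.
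\end{equation}
The last estimate is the usual bound for the maximum of at most $2^{n_{j-1}+2}$ Gaussian variables. The first also holds for $j=1$. Fix a finite family of vectors in $B_2^n$.

\medskip\noindent\emph{Step 1: reserving vectors.} Call $i\ge2$ \emph{rich} if the family contains a sequence of $n_{i-1}^{17}$ vectors whose $E_i$-components are $\eps$-independent. Let $j$ be the largest rich index, and let $j=1$ if there is none. For each $i>j$, a maximal $\eps$-independent sequence spans a subspace $S_i\subset E_i$ of dimension less than $n_{i-1}^{17}$. The $E_i$-component of every vector in the family is within $\eps$ of $S_i$.

If $j=1$, we reserve nothing and go to Step 3. Otherwise, put $s=n_{j-1}$ and $w=s^{15}$. Cut the sequence that makes $j$ rich into $w$ consecutive blocks of $s^2$ vectors. We use Beck's pigeonhole argument \cite{Beck} in each block. Project its $2^{s^2}$ subset sums onto $E_1\oplus\dots\oplus E_{j-1}$, a space of dimension at most $2s$. They lie in a ball of radius $s^2$, which is covered by $(Cs^{22})^{2s}<2^{s^2}$ sets of diameter $s^{-20}$.

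So the $l$-th block has a nontrivial combination $v_l$, with coefficients in $\{0,\pm1\}$, whose projection onto $E_1\oplus\dots\oplus E_{j-1}$ has length at most $s^{-20}$. Also $|v_l|\le s^2$. We reserve the vectors that occur in some $v_l$ with a nonzero coefficient. Any choice of signs for the $v_l$ assigns a sign to each of them.

Let $b_l$ be the $E_j$-component of $v_l$. The last vector occurring in $v_l$ has coefficient $\pm1$, so $b_1,\dots,b_w$ are $\eps$-independent. Let $Z$ and $F$ be given by Proposition \ref{prop:robust}, and let $P_F$ be the orthogonal projection onto $F$.

\medskip\noindent\emph{Step 2: the directions to avoid.} For $k<j$, let
$$\mathcal B_k=\{y\in E_k:|y|\le1,\ |P_F\Phi_k(y)|>\eps\Lambda\}.$$
Suppose that $y_1,\dots,y_r\in\mathcal B_k$ have pairwise inner products at most $N^{-1/4}$ in absolute value. By \eqref{eq:features}, the Gram matrix of the $\Phi_k(y_i)$ has norm at most $\Lambda^2(1+rN^{-q/4})$. Hence
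$$r\eps^2\Lambda^2\le\sum_i|P_F\Phi_k(y_i)|^2\le s^{21}\Lambda^2(1+rN^{-q/4}).$$
Since $s\le N^{q/400}$, we have $s^{21}N^{-q/4}\le\eps^2/2$. It follows that $r\le2s^{21}\eps^{-2}\le N^q$.

Let $\mathcal A_k$ be a maximal family of this kind. Then
\begin{equation}\label{eq:avoid}
\text{each }y\in\mathcal B_k\text{ satisfies }|\ip y{y'}|>N^{-1/4}\text{ for some }y'\in\mathcal A_k.
\end{equation}
For $y\notin\mathcal A_k$ this follows from maximality. For $y\in\mathcal A_k$, take $y'=y$ and note that $\Lambda|y|\ge|\Phi_k(y)|>\eps\Lambda$, so that $|y|^2>\eps^2\ge N^{-1/4}$.

\medskip\noindent\emph{Step 3: signing the other vectors.} Replace each unreserved vector $u$ by
$$\Big(u,\ \big((\eps\sqrt m)^{-1}P_{S_i^\perp}u_i\big)_{i>j}\Big)\in\R^n\oplus\bigoplus_{i>j}E_i ,$$
which has length at most $\sqrt2$. Consider the convex body of points $(x,x')$ in this space that satisfy
\begin{gather*}
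|x_k|\le2\sqrt{n_k},\quad[x_k]_k\le N^{-2}\quad(k\le m),\\
|P_{S_i}x_i|\le2n_{i-1}^{17/2},\quad|x_i'|\le2\sqrt{n_i}\quad(i>j),\\
|\ip{x_k}y|\le2n_k^{1/4}\quad(k<j,\ y\in\mathcal A_k).
\end{gather*}
By Gaussian tail bounds and \eqref{eq:basic}, its complement has Gaussian measure at most
$$m\big(3e^{-N/2}+2N^{-1/2}+2N^qe^{-2\sqrt N}\big)\le\tfrac12.$$
Banaszczyk's theorem places a signed sum in this body dilated by $5\sqrt2<8$. Let $x$ be the corresponding signed sum of the unreserved vectors. Then
\begin{equation}\label{eq:x}
|x_k|\le16\sqrt{n_k},\quad[x_k]_k\le8N^{-2}\quad(k\le m),\qquad|x_i|\le\frac{\sqrt{n_i}}m\quad(i>j).
\end{equation}
The last bound follows from $|x_i|\le16n_{i-1}^{17/2}+16\eps\sqrt{mn_i}$. If $j=1$, then \eqref{eq:x} gives $\|x\|\le18$, and we are done.

Assume $j\ge2$. For $k<j$, the point $\hat x_k=x_k/(16\sqrt{n_k})$ lies in the unit ball, and $|\ip{\hat x_k}y|\le N^{-1/4}$ for all $y\in\mathcal A_k$. By \eqref{eq:avoid}, $\hat x_k\notin\mathcal B_k$.

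\medskip\noindent\emph{Step 4: cancelling the lower terms.} Put $\phi=16\sum_{k<j}\Phi_k(\hat x_k)$. Then
$$|\phi|\le16m\Lambda=\frac1{2m\eps}\le s,\qquad|P_F\phi|\le16m\eps\Lambda=\frac1{2m}.$$
We claim that for each $\xi\in D_j$ there is $z\in Z$ with $\ip\phi\xi+\ip z{\Pi_j\xi}\le1/m$. If $\dist(\xi,F)<\eps$, then $\ip\phi\xi\le|P_F\phi|+\eps|\phi|\le1/m$, and we take $z=0$. Otherwise, Proposition \ref{prop:robust} and the symmetry of $Z$ give $z$ with $\ip z{\Pi_j\xi}\le-s$. This proves the claim.

Both $Z$ and $D_j$ are compact, convex and symmetric. The minimax theorem therefore gives a single $z\in Z$ with
$$|\ip\phi\xi+\ip z{\Pi_j\xi}|\le1/m\qquad\text{for all }\xi\in D_j.$$
Take $\xi=\Psi_k(t)$ with $k<j$ and $t\in T_k$. Then $\ip\phi\xi=16h(\ip{\hat x_k}t)$, which by \eqref{eq:h} is within $16/m$ of $\ip{x_k}t/\sqrt{n_k}$. Together with \eqref{eq:x} and $|z|\le2s^{19/2}$, this gives
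$$p_k(x+z)\le8mN^{-2}+\begin{cases}17/m,&k<j,\\16+2s^{-1/2},&k=j,\\1/m,&k>j.\end{cases}$$
Hence $\|x+z\|\le34$.

\medskip\noindent\emph{Step 5: rounding.} Write $z=\sum_lc_lb_l$ with $|c_l|\le1$. Let $G$ be a standard Gaussian vector in the span of the $b_l$. By \eqref{eq:basic}, $\E\|G\|\le3ms^{-5/2}$. So by Banaszczyk's theorem, every subfamily of $(b_l)$ has a signed sum of norm at most $30ms^{-1/2}$.

The dyadic rounding argument of Lov\'asz, Spencer and Vesztergombi \cite{LSV} applies in any norm. It rounds each point of $[-1,1]^w$ to a sign vector, with an error at most twice this bound. We thus obtain signs with
$$\Big\|\sum_l\sigma_lb_l-z\Big\|\le60ms^{-1/2}\le1.$$
It remains to bound $\sum_l\sigma_l(v_l-b_l)$. Its component in $E_i$ has length at most $s^{-5}$ if $i<j$, is zero if $i=j$, and has length at most $s^{17}\le n_{i-1}$ if $i>j$. By \eqref{eq:basic}, each of these components has norm at most $2mN^{-2}$. Altogether,
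$$\Big\|x+\sum_l\sigma_lv_l\Big\|\le36.$$
The vector on the left is a signed sum of the whole family. This proves Theorem \ref{thm:inter}, assuming Proposition \ref{prop:robust}. \qed

\section{Proof of Proposition \ref{prop:robust}}\label{sec:robust}

Let $\Gamma:H\to\R^{s^{20}}$ be a matrix of independent standard Gaussian entries, and put $\Pi=\Gamma/(2s^{13})$. With probability at least $1-2^{s+1}e^{-s^{20}/2}$,
\begin{equation}\label{eq:gamma}
|\Gamma\xi|\le2s^{10}\qquad(\xi\in D).
\end{equation}
This gives $|\Pi\xi|\le s^{-3}$ on $D$.

We first fix two finite sets that do not depend on $\Gamma$. Let $\mathcal M$ be the set of averages of $s^{10}$ vectors, each of which is plus or minus one of the vectors generating $D$. Then $|\mathcal M|\le\exp(s^{11})$. Following Maurey, write $\xi\in D$ as the mean of a random signed generator, and let $\xi'$ be the average of $s^{10}$ independent copies. Under \eqref{eq:gamma}, the expectation of $|\xi-\xi'|^2+s^{-20}|\Gamma(\xi-\xi')|^2$ over these copies is at most $5s^{-10}$. So each $\xi\in D$ has an approximation $\xi'\in\mathcal M$ with
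\begin{equation}\label{eq:maurey}
|\xi-\xi'|\le3s^{-5}\le\eps/2,\qquad|\Gamma(\xi-\xi')|\le3s^5.
\end{equation}

Call an $s^{20}\times w$ matrix $B$ \emph{admissible} if its columns are $\eps$-independent and have length at most $s^2$. Then $\|B\|_{HS}\le s^{19/2}$ and $\det(B^TB)\ge\eps^{2w}$. Let $\mathcal N$ be a maximal set of admissible matrices that is $s^{-20}$-separated in the Hilbert--Schmidt norm. Then $|\mathcal N|\le(3s^{30})^{s^{35}}$.

For admissible $B$, put
$$Q_B=\{c\in[-1,1]^w:|Bc|\le s^{19/2}\},\qquad g_B(\xi)=\max_{c\in Q_B}\ip{Bc}{\Gamma\xi}=\|B^T\Gamma\xi\|_{Q_B^\circ}.$$
A uniform point $c$ of the cube satisfies $\E|Bc|^2\le s^{19}/3$, so $\vol(Q_B)\ge1$. The Blaschke--Santal\'o inequality gives
$$\vol(Q_B^\circ)\le\vol(B_2^w)^2\le(2\pi e/w)^w.$$

Let $\eta=\eps^2/50$ and $r=s^{21}$. Fix $B\in\mathcal N$ and an $(\eps/2)$-independent sequence $\xi_1,\dots,\xi_r$ in $\mathcal M$. Conditionally on $\Gamma\xi_1,\dots,\Gamma\xi_{i-1}$, the vector $B^T\Gamma\xi_i$ is Gaussian with covariance at least $(\eps/2)^2B^TB$. Its conditional density is therefore at most $\eps^{-2w}$. Hence the conditional probability that $g_B(\xi_i)\le\eta w$ is at most
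$$\eps^{-2w}(\eta w)^w\vol(Q_B^\circ)\le(2\pi e/50)^w\le e^{-w}.$$
This happens for all $i\le r$ with probability at most $\exp(-s^{36})$. The number of choices of $B$ and of the sequence is at most $\exp(s^{35}\log(3s^{30})+s^{32})$. So we may fix $\Gamma$ such that \eqref{eq:gamma} holds and, for each $B\in\mathcal N$, the set
$$\mathcal M_B=\{\xi'\in\mathcal M:g_B(\xi')\le\eta w\}$$
contains no $(\eps/2)$-independent sequence of length $r$.

Now let $B$ be any admissible matrix, with columns $b_1,\dots,b_w$. Choose $B'\in\mathcal N$ with $\|B-B'\|_{HS}\le s^{-20}$. Let $F$ be the span of a maximal $(\eps/2)$-independent sequence in $\mathcal M_{B'}$. Then $\dim F<s^{21}$, and every point of $\mathcal M_{B'}$ is at distance less than $\eps/2$ from $F$.

Suppose that $\xi\in D$ and $\dist(\xi,F)\ge\eps$. Its approximation $\xi'$ from \eqref{eq:maurey} is not in $\mathcal M_{B'}$. So some $c\in Q_{B'}$ satisfies $\ip{B'c}{\Gamma\xi'}>\eta w$. Since $|Bc-B'c|\le s^{-12}$, the vector $z=Bc$ belongs to $Z$. By \eqref{eq:gamma} and \eqref{eq:maurey},
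$$\ip z{\Gamma\xi}\ge\eta s^{15}-3s^{29/2}-2s^{-2}\ge\tfrac12\eta s^{15},$$
where we used $s\ge C\eps^{-4}$. Therefore $\ip z{\Pi\xi}\ge\eta s^2/4\ge s$. \qed

\section{Remarks and open questions}\label{sec:remarks}

\subsection{Comparing $\tau$ with $\ell$}\label{sec:tau}

For symmetric $V$, let $W=2\ell(V)V$. Consider the density $f$ proportional to $(1-\|x\|_W)_+$ times the standard Gaussian density. The integral of this product is at least $\frac12$. Also, $\|u\|_W\le\sqrt{\pi/2}\,\ell(W)=\sqrt{\pi/8}$ for unit vectors $u$. Hence
$$\|\partial_uf\|\le2\big(\sqrt{2/\pi}+\sqrt{\pi/8}\big)<3,$$
and rescaling gives $\tau(V)\le6\ell(V)$. Theorem \ref{thm:upper} thus extends to the chain
$$\alpha(V)\le\beta(V)\le3\tau(V)\le18\,\ell(V)\le C\log(1+n)\,\alpha(V).$$
None of the first three inequalities can be reversed up to a constant. This follows from Theorem \ref{thm:lower}, Theorem \ref{thm:inter} and the example of the cube, respectively.

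\subsection{Open questions}

\begin{enumerate}
\item Over symmetric bodies, the largest value of $\ell/\beta$ lies between $c\sqrt{\log n}$ and $C\log n$. That of $\tau/\beta$ lies between $c\log\log n$ and $C\log n$. What are the true orders?

\item The body in Theorem \ref{thm:lower} exploits the fact that $\alpha$ can increase on passing to a section. Is $\beta(V)\le C\sup_E\alpha(V\cap E)$ for every symmetric $V$, where $E$ ranges over linear subspaces?

\item Does $\beta(U,V)\le C\log(1+n)\,\alpha(U,V)$ hold when the Euclidean ball is replaced by an arbitrary symmetric convex body $U$? By Theorem \ref{thm:lower}, no smaller order is possible.
\end{enumerate}

\end{document}
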